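\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,amscd,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Ab}{\overline{\mathbb{A}}}
\newcommand{\At}{\widetilde{\mathbb{A}}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
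\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\nq}[2]{\left\langle #1\right\rangle_{#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Homogenization uniformly in the contrast]{Homogenization of elastostatic systems with random overlapping inclusions, uniformly in the contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Lam\'e system in a random two-phase medium whose inclusions may touch, overlap and form arbitrarily large clusters. The geometry is a local function of independent variables and satisfies a percolation hypothesis; there is no condition on the widths of gaps or necks. We prove a large-scale Lipschitz estimate and an $L^2$ homogenization rate with constants independent of the contrast. The rate is the optimal $O(\eps)$ in dimensions $d\ge3$, and $O(\eps^\gamma)$ for every $\gamma<1$ in the plane. For soft inclusions the error is measured on a backbone that fills all but an arbitrarily small fraction of the unbounded background component. It follows that homogenization commutes with the incompressible, soft and hard inclusion limits. For Poisson distributed balls the results hold at every subcritical intensity, for all moduli of the balls. If the balls are the stiffer phase, they hold at every intensity except the critical one.

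\smallskip
\noindent{\bf Mathematics subject classification (MSC 2020)}: 35B27, 35R60, 60K35, 74Q05
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the large-scale behavior of an elastic composite whose two phases are arranged at random and have arbitrarily different moduli. Porous solids and particle-reinforced materials are of this kind. For them, a homogenization estimate is informative only if its constants do not deteriorate with the contrast. Such estimates are known when the inclusions keep a fixed distance from one another. We show that this separation can be replaced by a percolation hypothesis, which for the basic Poisson model holds up to the critical point from either side.

Let $d\ge2$, $Q_z=z+[-\frac12,\frac12)^d$ and $Q(x,r)=x+(-r,r)^d$. Diameters are taken in the maximum norm.

\smallskip
\noindent\emph{Geometric Setup}. Let $\omega=(\omega_z)_{z\in\Z^d}$ be independent and identically distributed. The background occupies an open set $\cO=\cO(\omega)$, and the inclusions occupy $D=\R^d\setminus\cO$. We always assume that shifting $\omega$ by $z\in\Z^d$ shifts $\cO$ by $z$, and that $\cO\cap Q_0$ is a measurable function of finitely many of the $\omega_z$. We impose one of the following two conditions.

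\smallskip
\noindent(A1)\;\;With probability tending to one as $\ell\to\infty$, every connected subset of $D\cap\overline{Q(0,10\ell)}$ has diameter at most $\ell/100$.

\smallskip
\noindent(A2)\;\;Almost surely, $\cO$ is the region above a Lipschitz graph near each of its boundary points. Call a path \emph{long} if its diameter is at least $\ell/100$. With probability tending to one as $\ell\to\infty$, there is a long path in $\cO\cap Q(0,\ell)$, and all long paths in $\cO\cap Q(0,5\ell)$ lie in one component of $\cO\cap Q(0,8\ell)$.

\smallskip
Condition (A1) requires no regularity of $D$. Under (A2) both phases may percolate, and no bound on the Lipschitz character is required. We write $\cO_\infty$ for the union of the unbounded components of $\cO$.

A Lam\'e pair $(\lambda,\mu)$, with $\mu>0$ and $d\lambda+2\mu>0$, defines the stiffness tensor $M\mapsto\lambda(\tr M)\mathbb I_d+2\mu M$ on symmetric matrices. Fix two such tensors $\bA_0$ and $\bA_1$, and put
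\[
\bA(x)=\bA_0\quad\text{in }\cO,\qquad \bA(x)=\At\quad\text{in }D.
\]
\emph{Under {\upshape(A1)}, $\At$ is the tensor of an arbitrary Lam\'e pair $(\widetilde\lambda,\widetilde\mu)$. Under {\upshape(A2)}, $\At=\delta\bA_1$ with an arbitrary $\delta\in(0,1]$.} Let $\bD u$ be the symmetrized gradient. A \emph{solution} is a weak solution of $\dv(\bA\bD u)=0$. For a symmetric matrix $M$, let $u_M=Mx+\phi_M$ be the solution in $\R^d$ for which $\nabla\phi_M$ is stationary with mean zero. The effective tensor is given by $\Ab M=\E\int_{Q_0}\bA\bD u_M$.

Let $\Omega$ be a bounded $C^2$ domain and $g\in H^2(\Omega)$. We compare the solutions of
\begin{equation}\label{eq:bvp}
\dv(\bA^\eps\bD u^\eps)=0\quad\text{and}\quad\dv(\Ab\bD u^0)=0\quad\text{in }\Omega,\qquad u^\eps=u^0=g\quad\text{on }\partial\Omega .
\end{equation}
Here $\bA^\eps=\bA(\cdot/\eps)$, except that under (A1) we set $\bA^\eps=\bA_0$ in the cushion $\{\dist(x,\partial\Omega)\le\eps\}$. The cushion prevents nearly rigid inclusions from being deformed directly by the boundary data.

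Following Fu and Jing \cite{FJ1}, we single out three extreme regimes, and write $\kappa\to\kappa_\infty$ for any of them.

\smallskip
\noindent\emph{Case 1: Incompressible inclusions.} Here (A1) holds, $\widetilde\mu$ is fixed and $\widetilde\lambda\to\infty$.

\noindent\emph{Case 2: Soft inclusions.} Here (A1) or (A2) holds, $\At=\delta\bA_1$ and $\delta\to0$.

\noindent\emph{Case 3: Hard inclusions.} Here (A1) holds, $\widetilde\lambda$ is fixed and $\widetilde\mu\to\infty$.

\smallskip
For periodic separated inclusions, it was proved in \cite{FJ1} that these limits are attained at rates independent of $\eps$. That is the top arrow in the following diagram, also taken from \cite{FJ1}:
\begin{equation}\label{eq:diagram}
\begin{CD}
u^{\eps} @>{\kappa\to\kappa_\infty}>> u^{\eps}_{\lim}\\
@V{\eps\to0}VV @VV{\eps\to0}V\\
u^{0} @>{\kappa\to\kappa_\infty}>> u^0_{\lim}
\end{CD}
\end{equation}
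The authors asked for estimates of the left arrow that are uniform in $\kappa$. For periodic separated inclusions there are now several results in this direction \cite{Sh1,FJ2}, and several on the right arrow \cite{Wa,LD}. The argument of \cite{FJ1} rests on a spectral gap for the Neumann--Poincar\'e operator, which bounds the energy in the inclusions by the energy in the background. This bound is false as soon as a cluster of inclusions encloses a pocket of background, as happens for Poisson balls of any intensity.

\begin{question}
\emph{Does homogenization remain uniform in the contrast, with the usual rate, when the inclusions are random and not separated?}
\end{question}

The three theorems below give a positive answer. A constant is \emph{universal} if it does not depend on $\eps$ or $\At$. It may depend on $d$, the geometric model, $\bA_0$, $\bA_1$, and on $\Omega,q,\gamma,\tau$ where these occur. We write $\nq{F}{q}=(\E|F|^q)^{1/q}$.

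\begin{theorem}\label{thm:corr}
Assume {\upshape(A1)} or {\upshape(A2)}. For every $q<\infty$ there is a universal $C$ such that, for $|M|=1$,
\[
C^{-1}\le M:\Ab M\le C,\qquad \nq{\int_{Q_0}\bD u_M:\bA\bD u_M}{q}\le C .
\]
\end{theorem}

Soft inclusions can leave pieces of the background detached, or attached by arbitrarily thin ligaments. The error is therefore measured on a backbone $\cB$.

\begin{theorem}\label{thm:rate}
Assume {\upshape(A1)} or {\upshape(A2)}. Let $\gamma=1$ if $d\ge3$, and let $\gamma<1$ if $d=2$. For every $\tau>0$ there is a random set $\cB\subset\cO_\infty$, determined by the geometry alone, such that $\cO_\infty\setminus\cB$ has volume fraction at most $\tau$ and the following holds. For every $q<\infty$ there are universal $C,\eps_0>0$ such that
\begin{equation}\label{eq:rate}
\nq{\sup_{\|g\|_{H^2(\Omega)}\le1}\|u^\eps-u^0\|_{L^2(\Omega\cap\eps\cB)}}{q}\le C\eps^\gamma\qquad\text{for }0<\eps\le\eps_0 .
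\end{equation}
If $\At\ge c>0$, as in Cases 1 and 3, then \eqref{eq:rate} holds with $L^2(\Omega)$, and $C$ depends also on $c$.
\end{theorem}

The order $\eps$ is that of the corrector term, so it cannot be improved even at fixed contrast.

\begin{theorem}\label{thm:lip}
Assume {\upshape(A1)} or {\upshape(A2)}. There are a universal $C$ and a random radius $R_*$, all of whose moments are bounded by universal constants, such that for $R_*\le r\le R$ every solution $u$ in $B_R$ satisfies
\begin{align*}
\fint_{B_r}\bD u:\bA\bD u&\le C\fint_{B_R}\bD u:\bA\bD u,\\
\inf_M\fint_{B_r}\bD(u-u_M):\bA\bD(u-u_M)&\le C\,\frac rR\fint_{B_R}\bD u:\bA\bD u .
\end{align*}
\end{theorem}

In particular the diagram \eqref{eq:diagram} commutes, and the two limits can be taken jointly along any path.

\begin{corollary}\label{cor:diagram}
In each of Cases 1--3, $\Ab$ converges to a positive definite tensor $\Ab_{\lim}$, and for fixed $\eps$ the solution $u^\eps$ converges almost surely in $L^2(\Omega\cap\eps\cB)$ to a limit $u^\eps_{\lim}$. Let $u^0_{\lim}$ solve the effective problem with the tensor $\Ab_{\lim}$. For $\|g\|_{H^2(\Omega)}\le1$, with norms taken in $L^2(\Omega\cap\eps\cB)$,
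\[
\nq{\|u^\eps_{\lim}-u^0_{\lim}\|}{q}\le C\eps^\gamma,\qquad
\nq{\|u^\eps-u^0_{\lim}\|}{q}\le C\big(\eps^\gamma+|\Ab-\Ab_{\lim}|\big).
\]
\end{corollary}

The main example is the Boolean model $\Xi$, the union of the open unit balls centered at the points of a Poisson process of intensity $\rho$. Let $\rho_c$ be its percolation threshold.

\begin{corollary}\label{cor:boolean}
\begin{enumerate}
\item[{\upshape(i)}] If $\rho<\rho_c$, then $D=\overline\Xi$ satisfies {\upshape(A1)}. The results above then hold uniformly over all bulk and shear moduli of the balls.
\item[{\upshape(ii)}] If $\rho>\rho_c$, then $\cO=\Xi$ satisfies {\upshape(A2)}. The results above then hold however soft the material between the balls is.
\item[{\upshape(iii)}] Let $d=2$ and $\rho=\rho_c$, and let $\Ab_k$ be the effective tensor of the medium equal to $k\bA_0$ in $\Xi$ and to $\bA_0$ elsewhere. As $k\to\infty$, $M:\Ab_kM\to\infty$ for $M\ne0$, and $k^{-1}\Ab_k\to0$.
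\end{enumerate}
\end{corollary}

Thus balls that are $k$ times stiffer than their surroundings homogenize uniformly in $k\ge1$ at every $\rho\ne\rho_c$; for $\rho>\rho_c$ one divides the equation by $k$. By (iii), Theorem \ref{thm:corr} fails at the planar critical point, whichever phase is taken as the background.

We now compare with earlier work on random media. Duerinckx and Gloria obtained optimal rates for uniformly separated rigid particles \cite{DG1}, and qualitative homogenization for subcritical clusters of rigid particles \cite{DG2}. Scalar equations with separated holes are treated in \cite{BCCV}. For the scalar Laplacian on the supercritical cluster of $\Z^d$, the quantitative theory is due to Armstrong and Dario \cite{AD} and Dario \cite{Da}. For general scalar coefficients, Armstrong and Kuusi \cite{AK} and Armstrong, Kuusi and Loher \cite{AKL} bound the homogenization length in terms of the contrast, the latter by a power of it. Their theorems include critical media, and the bounds diverge with the contrast. Dilute Poisson inclusions are an example in \cite{AK}, where it is also remarked that the scalar Boolean model is accessible to simpler arguments away from criticality. We are not aware of an earlier published convergence rate or large-scale Lipschitz estimate for elasticity that is uniform in the contrast without separation.

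The results have the following limits. For $d=2$ we do not reach the rate $\eps|\log\eps|^{1/2}$ suggested by the theory at fixed contrast. We do not estimate $|\Ab-\Ab_{\lim}|$, nor the growth of the constants as $\rho\to\rho_c$. The background is compressible throughout.

In place of a spectral gap, the proof uses a Korn inequality and a cutoff inequality at one scale. They are needed only with probability close to one, and nothing is assumed in the cubes where they fail. From them we build a partition of unity, a coarse displacement and a coarse stress, all controlled by the energy alone. The later estimates use only these objects, and never a pointwise bound on $\bA$. Several ingredients are borrowed. The use of good and bad cubes follows \cite{AP,AD}. Cutoffs that are constant on clusters appear in \cite{DG2}, and our cutoff inequality is modeled on that of Barlow and Bass \cite{BB}. Weights are absorbed by Sobolev exponents as in \cite{BFO}. The combination of sensitivity estimates, hole filling and a minimal radius comes from \cite{GNO}; see also \cite{DG1}. The duality argument follows \cite{Su,Sh2}, and the regularity iteration follows \cite{AL,AS,GNO}.

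Section \ref{sec:cubes} reduces (A1) and (A2) to the one-scale inequalities. Section \ref{sec:coarse} constructs the coarse fields. Section \ref{sec:corr} proves Theorem \ref{thm:corr}, and Section \ref{sec:rates} proves the remaining results. The facts quoted from the literature on correctors, concentration and the Boolean model are stated in the appendix.

\subsection*{Notations}
We write $\|f\|_E$ for the $L^2(E)$ norm, and
\[
J^E(u,v)=\int_E\bD u:\bA\bD v,\qquad [u]_E=J^E(u,u)^{1/2},\qquad \cE(u,R)=R^{-d}[u]_{B_R}^2 .
\]
The set $E$ is omitted when $E=\R^d$. The space of rigid motions is $\bR$, and $a\odot b$ is the symmetric part of $a\otimes b$. The space $\cH$ consists of the $h\in H^1_{\rm loc}(\R^d)$ with $\bD h\in L^2(\R^d)$; modulo $\bR$ it is a Hilbert space with inner product $J$. Stationarity refers to integer shifts. The configuration $\omega^z$ is $\omega$ with $\omega_z$ replaced by an independent copy.

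\section{Preliminaries on good and bad cubes}\label{sec:cubes}

\subsection{Clusters of bad sites}
Sites $y,z\in\Z^d$ are \emph{adjacent} if $|y-z|=1$, and \emph{$*$-adjacent} if $|y-z|_\infty=1$. Paths and connectedness in $\Z^d$ refer to adjacency. Suppose that each site is labeled good or bad. A \emph{cluster} is a $*$-connected component of the set of bad sites. The \emph{hull} $\widehat K$ of a finite cluster $K$ is the complement of the infinite component of $\Z^d\setminus K$. It lies in the smallest box containing $K$. Let $\partial K$ be the set of sites outside $\widehat K$ that are $*$-adjacent to $K$. These sites are good, and $\partial K$ is connected by \cite[Lemma 2.23]{Ke}; see also \cite{Ti}.

Assume that all clusters are finite and that each site lies in finitely many hulls. Let $\cG$ be the set of sites that lie in no hull. For $z\in\cG$ put $A_z=\emptyset$ and $\Gamma_z=\{z\}$. For $z\notin\cG$, let $A_z=\widehat K$ be the largest hull containing $z$, and let $\Gamma_z=\partial K$. Any ties are broken lexicographically.

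\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item[{\upshape(i)}] If a path joins two sites of $\cG$, then they are also joined by a path of good sites, contained in the union of the first path and of the sets $\partial K$ for the clusters $K$ that it meets.
\item[{\upshape(ii)}] $\Gamma_z\subset\cG$ for all $z$.
\item[{\upshape(iii)}] For good $y$, let $\varphi_y$ be Lipschitz with $\mathbf 1_{Q_y}\le\varphi_y\le\mathbf 1_{Q(y,1)}$. Then
\[
\chi_z=\max\Big\{\sum_{y\in A_z}\mathbf 1_{Q_y},\ \max_{y\in\Gamma_z}\varphi_y\Big\}
\]
is Lipschitz and equals $1$ on $Q_z$. Almost everywhere, $\nabla\chi_z$ is zero or one of the $\nabla\varphi_y$, $y\in\Gamma_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let the path meet $K$. The site before its first visit to $K$ and the site after its last visit are joined to $\cG$ in $\Z^d\setminus K$, so they belong to $\partial K$. Replace the portion between them by a path in $\partial K$, and repeat.

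(ii) Let $A_z=\widehat K$, and suppose $y\in\partial K\cap\widehat{K'}$. Then $K'\ne K$. The union of $K$ and its $*$-neighbors is connected, contains $y$ and avoids $K'$. It therefore lies in $\widehat{K'}$, and $\widehat K\subset\widehat{K'}$. The inclusion is strict since $y\notin\widehat K$, contrary to the choice of $K$.

(iii) Let $y\notin\widehat K$ be $*$-adjacent to a site of $\widehat K$. A shortest path between these two sites meets $K$, so $y\in\partial K$. Hence $\max_{y\in\Gamma_z}\varphi_y=1$ on the boundary of $\bigcup_{y\in A_z}Q_y$, and the claim follows.
\end{proof}

\subsection{Two inequalities at one scale}
For a large integer $\ell$, we take $\ell$ as the unit of length and regard $(\omega_y)_{y\in\ell Q_z}$ as a single variable, again called $\omega_z$. Then $\cO\cap Q_z$ depends only on the $\omega_y$ with $|y-z|_\infty\le1$.

\begin{proposition}\label{prop:good}
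Assume {\upshape(A1)} or {\upshape(A2)}, and let $\tau_0>0$. There are universal $\ell$ and $\Lambda$ such that, in the new units, the sites can be labeled good or bad with the following properties. Each good site $z$ carries a set $S_z\subset Q(z,4)$ contained in one component of $\cO$, and a function $\varphi_z$ with $\mathbf 1_{Q_z}\le\varphi_z\le\mathbf 1_{Q(z,1)}$ and $|\nabla\varphi_z|\le\Lambda$. The label, $S_z$ and $\varphi_z$ are stationary and are determined by $\cO\cap\overline{Q(z,10)}$. For good sites $y,z$ with $|y-z|\le1$ and all $u\in H^1_{\rm loc}$,
\begin{align}
|S_y\cap S_z|&\ge\Lambda^{-1},\label{H1}\\
\inf_{r\in\bR}\|u-r\|_{S_z}&\le\Lambda[u]_{Q(z,10)},\label{H2}\\
\|\bA^{1/2}(u\odot\nabla\varphi_z)\|&\le\Lambda\big([u]_{Q(z,10)}+\|u\|_{S_z}\big).\label{H3}
\end{align}
Moreover, $\bP(0\text{ is bad})+\E\big[\mathbf 1_{\{0\text{ is good}\}}|(Q_0\cap\cO_\infty)\setminus S_0|\big]\le\tau_0$. Under {\upshape(A1)}, the inequalities hold for every tensor field that equals $\bA_0$ in $\cO$.
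\end{proposition}

\begin{proof}
Choose $\ell$ so that the event in (A1) or (A2) has probability at least $1-\tau_0/4$. Let $E_z$ be this event, rescaled and centered at $z$.

\emph{Under {\upshape(A1)}.} Consider the fine lattice $\eta\Z^d$, where $1/\eta\ge100$ is an integer. Call $a\in\eta\Z^d$ bad if $Q(a,2\eta)$ meets the compact set $D\cap\overline{Q(z,10)}$. Declare $z$ good if all fine clusters have diameter at most $1/50$. A Hausdorff limit of connected compact sets is connected. Hence, on $E_z$, the site $z$ is good for all small $\eta$.

We apply Lemma \ref{lem:lattice} to the fine lattice. Let $S_z$ be the union of the cubes $a+\eta Q_0$ over the fine sites $a\in Q(z,3)$ that lie in no hull. By part (ii) there is such a site in $Q(z,1)$. As the clusters are small, it serves also for every good neighbor of $z$, which gives \eqref{H1}. By part (i), any two cubes of $S_z$ are linked by a chain of at most $C\eta^{-d}$ overlapping cubes $Q(a,\eta)\subset\cO\cap Q(z,4)$. Korn's inequality along the chain gives \eqref{H2}.

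Let $\varphi_z$ be the maximum of the fine functions $\chi_a$, built from a fixed cutoff profile, over the fine cubes that meet $Q_z$. Its gradient is at most $C/\eta$. It vanishes almost everywhere outside the cubes $Q(a,\eta)\subset\cO$ with $a+\eta Q_0\subset S_z$. Korn's inequality in these cubes gives \eqref{H3}.

Finally, a point $x\in Q_0\cap\cO_\infty$ is the start of a path of diameter $1$ at positive distance from $D$. So for small $\eta$ it belongs to $S_0$ whenever $0$ is good. By dominated convergence, a small deterministic $\eta$ gives the bound $\tau_0$.

\emph{Under {\upshape(A2)}.} On $E_z$, let $\cO_z$ be the component of $\cO\cap Q(z,8)$ that contains the long paths, and put $S_z=\cO_z\cap Q(z,4)$. Every point of $(\cO\cap Q(z,2))\setminus S_z$ lies in a component of $\cO$ of diameter at most $1/100$, which we call an island. In particular $Q_z\cap\cO_\infty\subset S_z$. By the Lipschitz property there are finitely many islands, and their closures are disjoint. Let $F$ be the union of $\overline{Q_z}$ and of the closed islands that meet it, and put $\varphi_z=(1-m\dist(\cdot,F))_+$ with $m\ge10$. Almost surely on $E_z$, the following hold for all large $m$:
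\begin{enumerate}
\item[(a)] $\varphi_z$ vanishes on all the other islands;
\item[(b)] some component of $\cO\cap Q(z,1)$ contains a long path and has measure at least $1/m$;
\item[(c)] $\inf_{r\in\bR}\|u-r\|_{S_z}\le m\|\bD u\|_{\cO_z}$ for all $u$.
\end{enumerate}
For (c), cover $\overline{S_z}$ by finitely many open subsets of $Q(z,8)$ whose intersections with $\cO$ are Lipschitz domains, and join these domains by chains of balls in $\cO_z$.

Fix a large deterministic $m$, and declare $z$ good if $E_z$ and (a)--(c) hold. The component in (b) lies in $S_y$ for every good neighbor $y$, which gives \eqref{H1}. Property (c) gives \eqref{H2}. By (a), the square of the left side of \eqref{H3} is at most $C(\|u\|_{S_z}^2+\delta\|u\|^2_{Q(z,1)})$. Korn's inequality gives $\|u\|_{Q(z,4)}\le C(\|\bD u\|_{Q(z,4)}+\|u\|_{S_z})$, and $\delta|\bD u|^2\le C\,\bD u:\bA\bD u$. This proves \eqref{H3}.
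\end{proof}

From now on we work in the new units.

\begin{remark}
The proofs of Theorems \ref{thm:corr} and \ref{thm:lip} use only \eqref{H1}--\eqref{H3}, the locality of the construction, and the smallness of $\bP(0\text{ is bad})$ in terms of $d$. They apply equally to anisotropic or multi-phase media with these properties.
\end{remark}

\subsection{A slowly varying random radius}
Let $K_y$ be the cluster of $y$, which is empty if $y$ is good. The label of $z$ depends on the $\omega_y$ with $|y-z|_\infty\le11$. There are at most $C^n$ $*$-connected sets of $n$ sites containing $y$, and each contains at least $n/C$ sites with independent labels. For small $\tau_0$ we get
\[
\bP(|K_y|\ge n)\le(C\tau_0^{1/C})^n\le e^{-n}.
\]
If $z\in\widehat{K_y}$, then $|K_y|>|y-z|_\infty$. So Lemma \ref{lem:lattice} applies almost surely, and $\bP(0\notin\cG)\to0$ as $\tau_0\to0$. We define
\[
\cB=\bigcup_{z\in\cG}S_z .
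\]
By Lemma \ref{lem:lattice}(i) and \eqref{H1}, $\cB$ lies in one unbounded component of $\cO$. We fix $\tau_0$ so small that $\E|(Q_0\cap\cO_\infty)\setminus\cB|\le\tau$.

The function $\fh(t)=\log^2(e+t)$ is increasing and concave on $[0,\infty)$, hence subadditive. Put
\[
X(x)=2+\sup_{y\in\Z^d}\big(|K_y|-\fh(|x-y|)\big)_+ .
\]
Then
\begin{equation}\label{eq:X}
\bP(X(x)>t)\le Ce^{-t},\qquad |X(x)-X(y)|\le\fh(|x-y|).
\end{equation}
A cluster $K$ whose hull contains $z$ satisfies $|K|\le X(z)+\fh(C|K|)$, and so $|K|\le CX(z)$.

\smallskip
\noindent\emph{Convention}. We write $\sX_x$ for a quantity $CX(x)^n$ with universal $C,n\ge1$, and $N_x$ for the ball of center $x$ and radius $\sX_x$. The values of $C$ and $n$ may increase from one occurrence to the next. A statement containing these symbols means that for any choice in the hypothesis or on the left side, there is a choice in the conclusion or on the right side for which it holds. Only finitely many choices are made.
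\smallskip

By \eqref{eq:X}, $X$ is comparable to $X(x)$ on $N_x$. Hence $y\in N_x$ implies $x\in N_y$ and $N_y\subset N_x$, in the sense of the convention. For any fixed choice of the balls,
\begin{equation}\label{eq:overlap}
\sum_{z\in\Z^d}|N_z|^{-1}\mathbf 1_{N_z}\le C .
\end{equation}
H\"older's inequality and \eqref{eq:X} show that for $q<q'$ and any $n$,
\begin{equation}\label{eq:holder}
\nq{\sX_z\sum_{y\in N_z}|F_y|}{q}\le C\sup_y\,(1+|y-z|)^{-n}\nq{F_y}{q'} .
\end{equation}

Let primes denote the objects built from $\omega^z$. The two configurations have the same clusters, apart from those that meet the box $\{|y-z|_\infty\le12\}$. Such a cluster of $\omega^z$ lies in the union of the box and of the clusters of $\omega$ that meet the box. Therefore
\begin{equation}\label{eq:resample}
\text{all clusters that differ have size at most $CX(z)$ and lie within distance $CX(z)$ of $z$.}
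\end{equation}
In particular $X'(z)\le CX(z)$, and by symmetry $X'(z)$ and $X(z)$ are comparable.

\begin{lemma}\label{lem:R0}
For any fixed choice of $\sX$ there is a random $R_0$, with all moments universally bounded, such that
\begin{equation}\label{eq:R0}
\fint_{B_R}\sX\le C\quad\text{for }R\ge R_0,\qquad \sX_x\le\tfrac1{100}(R_0+|x|)^{1/4}\quad\text{for }x\in\R^d .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sX=CX^n$ and $m=8dn$. By \eqref{eq:resample}, $X(x)\ne X'(x)$ implies $\fh(|x-z|)\le CX(z)$. Hence $\nq{X(x)^m-X'(x)^m}{q}\le C(1+|x-z|)^{-d-1}$. By Lemma \ref{lem:BBLM}, the average of $X^m$ over $B_R$ differs from its expectation by at most $CR^{-d/2}$ in every $L^q(\bP)$. A union bound over dyadic $R$ gives $R_0$, with all moments bounded, such that $\fint_{B_R}X^m\le C$ for $R\ge R_0$. By \eqref{eq:X} this implies $X(x)^m\le C(R_0+|x|)^d$. It remains to increase $R_0$ by a large constant.
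\end{proof}

None of the choices of $\sX$ below depends on $R_0$. We apply the lemma to the largest one for which \eqref{eq:R0} is used, and we may assume that $R_0$ exceeds any given universal constant.

\section{Coarse representations of the displacement and the stress}\label{sec:coarse}

The estimates of this section are deterministic consequences of \eqref{H1}--\eqref{H3}.

\subsection{An adapted partition of unity}
For good $z$, let $\pi_z$ be the orthogonal projection of $L^2(S_z)$ onto $\bR$. For any $z$, let $z^*$ be the lexicographically first site of $\Gamma_z$, and put
\[
\Pi_z=\pi_{z^*},\qquad \psi_z=\frac{\chi_z}{\sum_y\chi_y}.
\]
The denominator is at least $1$. We have $\sum_z\psi_z=1$, $\supp\psi_z\subset N_z$ and $|\nabla\psi_z|\le\sX_z$.

\begin{lemma}
For all $u\in H^1_{\rm loc}$ and $z\in\Z^d$,
\begin{align}
\|\Pi_yu-\Pi_zu\|_{W^{1,\infty}(N_z)}&\le\sX_z[u]_{N_z}\qquad\text{for }y\in N_z,\label{eq:Pi}\\
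[\psi_zu]+\|\bA^{1/2}(u\odot\nabla\psi_z)\|&\le\sX_z\big([u]_{N_z}+\|\Pi_zu\|_{Q_z}\big).\label{eq:psi}
\end{align}
\end{lemma}

\begin{proof}
For adjacent good sites $a,b$, \eqref{H2} gives $\|\pi_au-\pi_bu\|_{S_a\cap S_b}\le2\Lambda[u]_{Q(a,11)}$. By \eqref{H1}, the norm on the left controls the coefficients of an affine map in coordinates centered at $a$. By Lemma \ref{lem:lattice}, $y^*$ and $z^*$ are joined by a simple path of good sites in $N_z$. Summing along it gives \eqref{eq:Pi}.

Almost everywhere, $\nabla\psi_z$ is a linear combination of the $\nabla\varphi_a$, $a\in\cG\cap N_z$, with scalar coefficients bounded by $\sX_z$. For such $a$ we have $\pi_a=\Pi_a$. So \eqref{H2} and \eqref{eq:Pi} bound $\|u\|_{S_a}$ by the right side of \eqref{eq:psi}. Now use \eqref{H3} and $\bD(\psi_zu)=\psi_z\bD u+u\odot\nabla\psi_z$.
\end{proof}

\subsection{The coarse fields}
Fix $\vartheta\in C_c^\infty(Q(0,1))$ with $\sum_z\vartheta(\cdot-z)=1$. The \emph{coarse displacement} is the smooth field
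\[
\cP u=\sum_z\vartheta(\cdot-z)\,\Pi_zu .
\]
The operator $\cP$ is the identity on $\bR$.

\begin{lemma}\label{lem:P}
For all $u$ and $z$,
\begin{equation}\label{eq:P}
\|\cP u-\Pi_zu\|_{W^{1,\infty}(N_z)}+\|\bD\cP u\|_{L^\infty(N_z)}+\|u-\cP u\|_{\cB\cap N_z}\le\sX_z[u]_{N_z}.
\end{equation}
If $\bA\ge c>0$, then $\cB$ can be replaced by $\R^d$, with constants depending on $c$. Suppose that $u$ is supported in $N_z$, or that $u$ vanishes outside a dilate $U$ of $\Omega$ and $N_z\not\subset U$. Then
\begin{equation}\label{eq:P0}
\|\Pi_zu\|_{Q_z}+\|\cP u\|_{H^1(N_z)}\le\sX_z[u]_{N_z}.
\end{equation}
\end{lemma}

\begin{proof}
The first two terms in \eqref{eq:P} are bounded by \eqref{eq:Pi}. For the third, use also \eqref{H2}, or Korn's inequality in $N_z$ if $\bA\ge c$. Under either hypothesis of the last statement there is $y\in N_z$ with $u=0$ on $S_{y^*}$. In the second situation this holds because, for every $t>0$, the set $\R^d\setminus U$ contains a ball of radius $t$ within distance $Ct$ of each of its points. Then $\Pi_yu=0$, and \eqref{eq:P0} follows from \eqref{eq:Pi} and \eqref{eq:P}.
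\end{proof}

Let $r_z$ be the orthogonal projection of $L^2(Q_z)$ onto $\bR$, and define the lift
\[
\cT v=\sum_z\psi_z\,r_zv .
\]
Let $B^y\subset N_y$ be the smallest ball centered at $y$ that contains every $Q_z$ for which $\psi_z\not\equiv0$ on $Q_y$. The operator $\cT$ is the identity on $\bR$. So \eqref{eq:psi}, applied to rigid motions, and Korn's inequality in $B^y$ give
\begin{equation}\label{eq:T}
[\cT v]_{Q_y}\le\sX_y\|\bD v\|_{B^y}.
\end{equation}
By the Riesz theorem there is a unique $\Sigma_yu$ in the closed subspace $\bD H^1(B^y)$ of $L^2(B^y)$ such that
\[
\int_{B^y}\Sigma_yu:\bD v=J^{Q_y}(u,\cT v)\qquad\text{for all }v\in H^1(B^y).
\]
We extend it by zero and define the \emph{coarse stress} $\Sigma u=\sum_y\Sigma_yu$. It is symmetric, and
\begin{equation}\label{eq:Sigma}
\|\Sigma u\|_{N_z}\le\sX_z[u]_{N_z},\qquad \int\Sigma u:\bD v=J(u,\cT v),
\end{equation}
where the identity holds if $u$ or $v$ has compact support. In particular $\dv\Sigma u=0$ when $u$ is a solution in $\R^d$.

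\begin{lemma}\label{lem:local}
Let $\cF$ be $\bD\cP$ or $\Sigma$, and let $\cF'$ be the same operator for $\omega^z$. If $u=u'$ outside $N_z$, then $\cF u=\cF'u'$ outside $N_z$.
\end{lemma}

\begin{proof}
For $y\notin N_z$, the hulls containing $y$ are unchanged by \eqref{eq:resample}, and the sites of $\Gamma_y$ are far from $z$. So $\chi_y$ and $\Pi_y$ are unchanged. For $y\in N_z$, both $\chi_y$ and $\chi_y'$ are supported in $N_z$. It follows that $\psi_y=\psi'_y$ outside $N_z$ for every $y$, and that $\Sigma_yu=\Sigma_y'u'$ and $\Pi_yu=\Pi_y'u'$ for $y\notin N_z$. The other terms of $\cF u$ and $\cF'u'$ are supported in $N_z$.
\end{proof}

\subsection{Caccioppoli's inequality and hole filling}
Put $p=\frac{2d}{d+1}$ and $s=2+\frac1d$. Then $1<p<2<s$, and $W^{1,p}$ embeds compactly into $L^s$ on bounded Lipschitz domains.

\begin{proposition}\label{prop:cacc}
There are universal $C$ and $\alpha\in(0,1]$ such that the following hold for $R_0\le R\le R'$.
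\begin{enumerate}
\item[{\upshape(i)}] For every $u$, $\big(\fint_{B_{7R/2}}|\bD\cP u|^p\big)^{2/p}\le C\cE(u,4R)$.
\item[{\upshape(ii)}] If $u$ is a solution in $B_{4R}$, then
\[
\cE(u,R)\le\frac C{R^2}\inf_{r\in\bR}\Big(\fint_{B_{7R/2}}|\cP u-r|^s\Big)^{2/s}+\frac CR\,\cE(u,4R).
\]
\item[{\upshape(iii)}] If $u$ is a solution in $B_{R'}$, then $[u]_{B_R}^2\le C(R/R')^\alpha[u]^2_{B_{R'}}$.
\item[{\upshape(iv)}] If $v\in\cH$ and $J(v,h)=0$ for all $h\in\cH$ vanishing in $B_R$, then $[v]^2_{\R^d\setminus B_{R'}}\le C(R/R')^\alpha[v]^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A=B_{4R}\setminus B_R$ and $A'=B_{7R/2}\setminus B_{3R/2}$. Summing over the cubes that meet $A'$, and using \eqref{eq:P}, \eqref{eq:overlap} and \eqref{eq:R0}, we get
\begin{equation}\label{eq:Lp}
\int_{A'}|\bD\cP u|^p\le\sum_z\sX_z[u]_{N_z}^p\le\Big(\sum_z\sX_z\Big)^{1-\frac p2}\Big(\sum_z\frac{[u]^2_{N_z}}{|N_z|}\Big)^{\frac p2}\le CR^{d(1-\frac p2)}[u]_A^p .
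\end{equation}
The same computation on balls proves (i).

Take $\eta$ with $\mathbf 1_{B_{2R}}\le\eta\le\mathbf 1_{B_{3R}}$ and $|\nabla\eta|\le C/R$, and put $\zeta=\sum_z\eta(z)\psi_z$. By \eqref{eq:R0}, $\mathbf 1_{B_R}\le\zeta\le\mathbf 1_{B_{4R}}$. On $Q_y$ we have $\nabla\zeta=\sum_{z\in N_y}(\eta(z)-\eta(y))\nabla\psi_z$, which vanishes unless $N_y$ meets $B_{3R}\setminus B_{2R}$. By \eqref{eq:psi}, \eqref{eq:P}, H\"older's inequality and \eqref{eq:R0},
\begin{equation}\label{eq:zeta}
\begin{aligned}
\|\bA^{1/2}(u\odot\nabla\zeta)\|^2&\le R^{-2}\sum_{z:\,N_z\subset A'}\sX_z\big(\|\cP u\|_{Q_z}^2+[u]_{N_z}^2\big)\\
&\le CR^{d-2}\Big(\fint_{A'}|\cP u|^s\Big)^{2/s}+\frac CR[u]_A^2 .
\end{aligned}
\end{equation}
If $u$ is a solution, the test function $\zeta^2(u-r)$ gives $[u]_{B_R}\le2\|\bA^{1/2}((u-r)\odot\nabla\zeta)\|$ for $r\in\bR$. With \eqref{eq:zeta} for $u-r$, this proves (ii).

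By the Korn and Sobolev inequalities in $A'$ and by \eqref{eq:Lp}, we can choose $r$ so that the right side of \eqref{eq:zeta} for $u-r$ is at most $C[u]_A^2$. Thus $[u]^2_{B_R}\le C[u]_A^2$, that is, $[u]^2_{B_R}\le\frac C{C+1}[u]^2_{B_{4R}}$. Iteration gives (iii). In the same way, the test function $(1-\zeta)^2(v-r)$ gives $[v]^2_{\R^d\setminus B_{4R}}\le C[v]_A^2$, and (iv) follows.
\end{proof}

\section{Uniform bounds on the correctors}\label{sec:corr}

Throughout this section $|M|=1$ and $Z=[u_M]_{Q_0}$, so that $\E Z^2=M:\Ab M$. By Lemma \ref{lem:fixed} all moments of $Z$ are finite. The task is to bound them independently of $\At$.

\subsection{The effective tensor}
\begin{lemma}\label{lem:mean}
We have $C^{-1}\le M:\Ab M\le C$, and
\[
\E\int_{Q_0}\bD\cP u_M=M,\qquad \E\int_{Q_0}\Sigma u_M=\Ab M .
\]
\end{lemma}

\begin{proof}
The field $\cT(Mx)-Mx$ is stationary and belongs to $L^2(\bP;H^1(Q_0))$. By Lemma \ref{lem:fixed}(i) and \eqref{eq:T}, $M:\Ab M\le\E[\cT(Mx)]_{Q_0}^2\le C$. By stationarity and the same lemma, for symmetric $M'$,
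\[
\E\int_{Q_0}\Sigma u_M:M'=\E\int\Sigma_0u_M:M'=\E J^{Q_0}(u_M,\cT(M'x))=M':\Ab M .
\]
The field $\cP u_M-u_M$ depends only on $\nabla u_M$. It is therefore stationary, and it belongs to $L^1(\bP;H^1(Q_0))$. So its gradient has mean zero, which is the first identity. That identity, \eqref{eq:P} and \eqref{eq:holder} give $1=|M|\le C\nq Z2$.
\end{proof}

\subsection{Fluctuations of the coarse fields}
\begin{proposition}\label{prop:fluct}
Let $\cF$ be $\bD\cP$ or $\Sigma$. Let $R\ge1$, let $f\in L^2$ be a deterministic matrix field supported in $B_R$, and put $F=\int f:\cF u_M$. For $q\ge4d/\alpha$,
\[
\nq{F-\E F}{q}\le CR^{d/q}\|f\|\nq Z{q+2}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: The dual solution.} Let $\overline X=C(X(0)+\fh(R))^n$ with $C,n$ large. By \eqref{eq:P}, \eqref{eq:Sigma} and \eqref{eq:X},
\[
\Big|\int f:\cF h\Big|\le\overline X\|f\|\,[h]_{B_{R+\overline X}} .
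\]
So there is $v\in\cH$ with $[v]\le\overline X\|f\|$ and $J(v,h)=\int f:\cF h$ for all $h\in\cH$. Define a measure and a weight by
\[
\nu(E)=[v]_E^2+\|f\|_E^2,\qquad \varpi(x)=(1+|x|/R)^{\alpha/2}.
\]
Apply Proposition \ref{prop:cacc}(iv) with inner radius $R+\overline X+R_0$, and sum over dyadic annuli. This gives
\begin{equation}\label{eq:dual}
\int\varpi\,d\nu\le C(\overline X+R_0)^\alpha\,\overline X^2\|f\|^2 .
\end{equation}

\emph{Step 2: Resampling one variable.} Fix $z$, write $u=u_M$, and use primes for $\omega^z$. The tensors $\bA$ and $\bA'$ agree outside $Q(z,2)$, but inside they are not comparable. We therefore make the fields rigid there. Put
\[
h^\flat=h-\sum_y\psi_y\,(h-\Pi_zh),
\]
where the sum is over the $y$ with $\psi_y\not\equiv0$ on $Q(z,2)$. Then $h^\flat$ is rigid in $Q(z,2)$ and equals $h$ outside $N_z$. By \eqref{eq:Pi} and \eqref{eq:psi}, $[h-h^\flat]\le\sX_z[h]_{N_z}$. Let $\widetilde u$ be obtained from $u'$ by the same operation for the configuration $\omega^z$.

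Both $h^\flat$ and $\widetilde u$ have the same energy density for $\bA$ as for $\bA'$. For compactly supported $h$ we have $J(u,h)=0$ and $J'(u',h^\flat)=0$, so
\[
J(\widetilde u-u,h)=J(\widetilde u,h-h^\flat)+J'(\widetilde u-u',h^\flat).
\]
Both integrands on the right are supported in $N_z$. Hence
\[
|J(\widetilde u-u,h)|\le\sX_z[u']'_{N_z}[h]_{N_z}.
\]
By Lemma \ref{lem:fixed}(ii), $\widetilde u-u\in\cH$. By density we may take $h=v$, and $J(\widetilde u-u,v)=\int f:\cF(\widetilde u-u)$. By Lemma \ref{lem:local}, $\cF'u'-\cF\widetilde u$ is supported in $N_z$, and its $L^2$ norm is at most $\sX_z[u']'_{N_z}$. Altogether,
\[
|F'-F|\le\sX_z[u']'_{N_z}\,\nu(N_z)^{1/2}.
\]
Since $X(z)$ and $X'(z)$ are comparable, we can write this as
\[
|F'-F|^2\le W_z^2\,|N_z|^{-2}\nu(N_z),
\]
where $W_z$ is a function of $\omega^z$ with the law of $\sX_0[u]_{N_0}$. By \eqref{eq:holder}, $\nq{W_z}{q+1}\le C\nq Z{q+2}$.

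\emph{Step 3: Summation.} For $x\in N_z$ we have $\varpi(z)\le C|N_z|\varpi(x)$. By \eqref{eq:overlap},
\[
\sum_z|F(\omega^z)-F(\omega)|^2\le C\Big(\sup_z\frac{W_z^2}{\varpi(z)}\Big)\int\varpi\,d\nu .
\]
Since $\alpha(q+1)/4>d$,
\[
\E\sup_z\Big(\frac{W_z^2}{\varpi(z)}\Big)^{\frac{q+1}2}\le\sum_z\varpi(z)^{-\frac{q+1}2}\,\E W_z^{q+1}\le CR^d\nq Z{q+2}^{q+1}.
\]
Every $L^{q'}(\bP)$ norm of the random factor in \eqref{eq:dual} is bounded by a constant times a power of $\fh(R)$. Lemma \ref{lem:BBLM} and H\"older's inequality give the claim with the factor $\fh(R)^nR^{d/(q+1)}\le CR^{d/q}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:corr}}
It remains to bound the moments of $Z$. By Korn's inequality and the compact embedding $W^{1,p}\subset L^s$, for each $\beta>0$ there are finitely many $f_j\in C_c^\infty(B_{7/2})$ such that
\[
\inf_{r\in\bR}\|V-r\|_{L^s(B_{7/2})}\le\beta\|\bD V\|_{L^p(B_{7/2})}+\sum_j\Big|\int f_j:\bD V\Big|\qquad\text{for all }V .
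\]
Indeed, otherwise there is a sequence, bounded in $W^{1,p}$ and at distance $1$ from $\bR$ in $L^s$, whose strains tend weakly to zero. Put $F_j(R)=R^{-d}\int f_j(x/R):\bD\cP u_M\,dx$. For a small universal $\beta$, Proposition \ref{prop:cacc}(i) and (ii) give
\begin{equation}\label{eq:step}
\cE(u_M,R)\le\tfrac12\cE(u_M,4R)+C\sum_jF_j(R)^2\qquad\text{for }R\ge R_0 .
\end{equation}
Since $\nq Z2\le C$, we have $|\E F_j(R)|\le C$.

Let $R_1$ be the smallest dyadic number, not less than $R_0$, such that $|F_j(R)-\E F_j(R)|\le1$ for all $j$ and all dyadic $R\ge R_1$. By Proposition \ref{prop:fluct} and Markov's inequality, for dyadic $R$,
\begin{equation}\label{eq:R1}
\bP(R_1>R)\le\bP(R_0>R)+CR^{d-dq/2}\nq Z{q+2}^q .
\end{equation}
By the ergodic theorem, $\cE(u_M,R)$ stays bounded as $R\to\infty$. Iterating \eqref{eq:step} therefore gives
\begin{equation}\label{eq:energy}
\cE(u_M,R)\le C\qquad\text{for }R\ge R_1 .
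\end{equation}
Proposition \ref{prop:cacc}(iii) now yields $Z^2\le CR_0^\alpha R_1^{d-\alpha}$. Take $q$ so large that
\[
t:=\tfrac12(d-\alpha)(q+3)<\tfrac12dq-d .
\]
By H\"older's inequality and \eqref{eq:R1},
\[
\nq Z{q+2}^{q+3}\le C\,\E R_1^t\le C\big(1+\nq Z{q+2}^q\big).
\]
As $\nq Z{q+2}$ is finite, it is bounded by a universal constant. \qed

By \eqref{eq:R1}, all moments of $R_1$ are universally bounded. Taking the maximum over a basis, we may assume that \eqref{eq:energy} holds with one $R_1$ for all $|M|=1$.

\subsection{Growth of the correctors and of the stress potentials}
Fix a macroscopic length $L\ge1$. A nonnegative random family $(\sY_z)_{z\in\Z^d}$ is \emph{moderate} if, for some $n$ and all $q<\infty$ and $\sigma>0$,
\[
\nq{\sY_z}q\le C(1+|z|/L)^n\times\begin{cases}1,&d\ge3,\\ L^\sigma,&d=2,\end{cases}
\]
with $C=C(q,\sigma)$ universal and independent of $L$. We write $\sY_z$ for any moderate family, and $\cC$ for any random variable satisfying the bound for $z=0$. Products of moderate families are moderate, and so is $\sum_{y\in N_z}\sY_y$, by \eqref{eq:holder}. Bounding a maximum by an $\ell^q$ norm with $q$ large, we get
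\begin{equation}\label{eq:max}
\max\{\sY_z:\ N_z\cap B_{CL}\ne\emptyset\}\le\cC L^{1/8}.
\end{equation}

\begin{proposition}\label{prop:growth}
\begin{enumerate}
\item[{\upshape(i)}] After adding to $u_M$ a random rigid motion, which depends on $L$ and is linear in $M$, we have $\|\cP u_M-Mx\|_{L^\infty(Q_z)}\le\sY_z$.
\item[{\upshape(ii)}] There are fields $\Theta$ and $H^L$ such that, with summation over $k$,
\[
(\Sigma u_M-\Ab M)_{ij}=\partial_k\Theta_{ijk}+H^L_{ij},\qquad\Theta_{ijk}=-\Theta_{ikj},\qquad\|\Theta\|_{Q_z}+L\|H^L\|_{Q_z}\le\sY_z .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H$ be $\bD\cP u_M-M$ or $\Sigma u_M-\Ab M$. For $k\in C_c^\infty$ write $k_R=R^{-d}k(\cdot/R)$. By Lemma \ref{lem:mean}, $\E H$ is periodic with mean zero, and it is bounded in $L^2(Q_0)$. Its Fourier series shows that $|k_R*\E H|\le CR^{-d}$. With Proposition \ref{prop:fluct} and Theorem \ref{thm:corr}, we obtain for all $q$, $\sigma>0$ and $R\ge1$
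\begin{equation}\label{eq:clt}
\sup_x\nq{k_R*H(x)}q\le CR^{\sigma-d/2}.
\end{equation}
Fix a radial $\varrho\in C_c^\infty(B_1)$ of integral one. Let $G_R$ be the solution of $\Delta G_R=\delta_0-\varrho_R$ supported in $\overline{B_R}$. Then $\nabla(G_{2R}-G_R)=Rk_R$ for a fixed $k\in C_c^\infty$, and $\nabla G_R$ is bounded in $L^1$ for $1\le R\le2$. Split $G_L$ dyadically. The piece at scale $R$ contributes at most $CR^{1+\sigma-d/2}$ to the moments of $\nabla G_L*H$. Hence $\|\nabla G_L*H\|_{Q_z}$ is moderate. By \eqref{eq:clt}, so is $L\|\varrho_L*H\|_{Q_z}$.

For (ii), recall that $\dv\Sigma u_M=0$, and take
\[
\Theta_{ijk}=\partial_kG_L*H_{ij}-\partial_jG_L*H_{ik},\qquad H^L=\varrho_L*H .
\]
For (i), let $V=\cP u_M-Mx$ and $H=\bD V$. Then
\[
V=G_L*(2\dv H-\nabla\tr H)+\varrho_L*V .
\]
Choose the rigid motion so that $\varrho_L*V$ and the skew part of its gradient vanish at $0$. The second derivatives of $\varrho_L*V$ are linear combinations of the entries of $\nabla\varrho_L*H$. Taylor's formula and \eqref{eq:clt} give $\nq{\varrho_L*V(x)}q\le CL^{\sigma-d/2}(|x|+|x|^2/L)$. Thus $\|V\|_{Q_z}$ is moderate. By \eqref{eq:P}, $V$ is uniformly within $\sY_z$ of an affine map on $Q_z$, and the $L^\infty$ bound follows.
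\end{proof}

Below, $u_M$ is normalized as in (i), and $\phi_M=u_M-Mx$.

\section{Convergence rates and large-scale regularity}\label{sec:rates}

\subsection{Formula for the two-scale expansion}
For an affine map $a$, put $a^\sharp=a+\phi_{\bD a}$. It differs from $u_{\bD a}$ by a rigid motion, so it is a solution. By Proposition \ref{prop:growth}(i), $|\cP a^\sharp-a|\le\sY_z|\bD a|$ on $Q_z$. Together with \eqref{eq:psi}, \eqref{eq:P} and \eqref{eq:P0}, this gives
\begin{equation}\label{eq:piece}
[\psi_za^\sharp]+\|\cP(\psi_za^\sharp)\|_{H^1(\R^d)}\le\sY_z\|a\|_{Q_z}.
\end{equation}
Let $\bar u\in H^2(\R^d)$ have compact support, and let $a_z$ be its $L^2(Q_z)$ projection onto the affine maps. The two-scale expansion of $\bar u$ is
\[
\cW\bar u=\sum_z\psi_z\,a_z^\sharp .
\]
Let $c_y$ be the mean of $\bar u$ over $Q_y$. We apply \eqref{eq:piece} to $a_z-a_y$ and to $a_z-c_y$ for $z\in N_y$, and use Poincar\'e's inequality. The result is
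\begin{align}
[\cW\bar u-a_y^\sharp]_{N_y}&\le\sY_y\|\nabla^2\bar u\|_{N_y},\label{eq:W2}\\
[\cW\bar u]_{N_y}+\|\cP\cW\bar u-\bar u\|_{H^1(N_y)}&\le\sY_y\|\nabla\bar u\|_{N_y}.\label{eq:W1}
\end{align}
Here and below, $\sY$ and $\cC$ do not depend on $\bar u$ or on the test functions.

\begin{lemma}\label{lem:residual}
For every $v\in H^1_{\rm loc}$,
\[
\Big|J(\cW\bar u,v)-\int\Ab\bD\bar u:\bD\cP v\Big|\le\cI(\bar u,v),
\]
where
\[
\cI(\bar u,v)=\sum_y\sY_y\big(\|\nabla^2\bar u\|_{N_y}+L^{-1}\|\nabla\bar u\|_{N_y}\big)\big([v]_{N_y}+\|\nabla\cP v\|_{N_y}\big).
\]
\end{lemma}

\begin{proof}
Put $V=\cP v$ and $v_y=\psi_y(v-r_yV)$, so that $v=\cT V+\sum_yv_y$. By \eqref{eq:psi} and \eqref{eq:P}, $[v_y]\le\sX_y[v]_{N_y}$. Since $a_y^\sharp$ is a solution, $J(\cW\bar u,v_y)=J(\cW\bar u-a_y^\sharp,v_y)$. By \eqref{eq:W2}, the sum of these terms is bounded by $\cI$. The remaining term is
\[
J(\cW\bar u,\cT V)=\int\Sigma\cW\bar u:\nabla V .
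\]
Let $b=\sum_z\vartheta(\cdot-z)\bD a_z$. Then $|b|\le C\|\nabla\bar u\|_{N_y}$ on $Q_y$, and
\[
\|b-\bD a_y\|_{W^{1,\infty}(Q_y)}+\|b-\bD\bar u\|_{Q_y}\le C\|\nabla^2\bar u\|_{N_y}.
\]
Write $b=\sum_Mb_MM$, where $M$ runs over an orthonormal basis of the symmetric matrices. By \eqref{eq:Sigma} and \eqref{eq:W2},
\[
\Big\|\Sigma\cW\bar u-\Ab\bD\bar u-\sum_Mb_M(\Sigma u_M-\Ab M)\Big\|_{Q_y}\le\sY_y\|\nabla^2\bar u\|_{N_y}.
\]
Finally, Proposition \ref{prop:growth}(ii) and the skew symmetry of $\Theta$ give
\[
\int b_M(\Sigma u_M-\Ab M):\nabla V=-\int\Theta_{ijk}\,\partial_kb_M\,\partial_jV_i+\int b_MH^L:\nabla V,
\]
and both terms are bounded by $\cI$.
\end{proof}

\subsection{Estimates near the boundary}
Let $L=1/(\ell\eps)\ge1$, $U=L\Omega$ and $U'=\{x\in U:\dist(x,\partial U)>1/\ell\}$. Under (A1), let $\bA^*$ equal $\bA$ in $U'$ and $\bA_0$ elsewhere. Under (A2), let $\bA^*=\bA$. In $U$ this is the rescaled $\bA^\eps$. In both situations $\bA^*=\bA$ in $U'$, $\bA^*\le C$ outside $U'$, and \eqref{H2}, \eqref{H3} hold for $\bA^*$. So \eqref{eq:Pi}--\eqref{eq:T} hold, with the same $\psi_z$ and $\cP$, for the form $J_*$ and the seminorm $[\cdot]^*$ of $\bA^*$. Fields in $H_0^1(U)$ are extended by zero.

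Let $I=\{z:\supp\psi_z\subset U'\}$ and $\theta_U=\min\{1,\ell\dist(\cdot,\R^d\setminus U)\}$. Define
\[
\cW_*\bar u=\sum_{z\in I}\psi_za_z^\sharp+\sum_{z\notin I}\psi_z\big(c_z+(1-\theta_U)(\bar u-c_z)\big).
\]
Then $\cW_*\bar u-\bar u\in H_0^1(U)$. The field $\psi_z(1-\theta_U)(\bar u-c_z)$ vanishes in $U'$, so its seminorm $[\cdot]^*$ is at most $\sX_z\|\nabla\bar u\|_{N_z}$. The proof of \eqref{eq:W1} therefore gives
\begin{equation}\label{eq:W*}
[\cW_*\bar u]^*_{N_y}+\|\cP\cW_*\bar u-\bar u\|_{H^1(N_y)}\le\sY_y\|\nabla\bar u\|_{N_y}.
\end{equation}
We say that $\bar u$ is \emph{normalized} if $L^{-1}\bar u(L\,\cdot)$ is supported in a fixed ball and has universally bounded $H^2$ norm.

\begin{lemma}\label{lem:boundary}
Let $\bar u$ be normalized and $f=-\dv(\Ab\bD\bar u)$. For $v\in H_0^1(U)$ put
\[
\mathcal R(v)=J_*(\cW_*\bar u,v)-\int_Uf\cdot\cP v .
\]
\begin{enumerate}
\item[{\upshape(i)}] $|\mathcal R(v)|\le\cC L^{(d-1)/2}[v]^*$.
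\item[{\upshape(ii)}] If $v=\mathbf 1_U\cW_*\bar v$, where $\bar v$ is normalized and vanishes on $\partial U$, then $|\mathcal R(v)|\le\cC L^{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: A localized bound.} Split $v=v^{\rm i}+v^{\rm b}$, where $v^{\rm i}=\sum_{z\in I}\psi_zv$ is supported in $U'$. If $z\notin I$ and $\psi_zv\ne0$, then $N_z$ meets $\partial U$, and \eqref{eq:psi} and \eqref{eq:P0} give $[\psi_zv]^*\le\sX_z[v]^*_{N_z}$. Using \eqref{eq:P0} again,
\begin{equation}\label{eq:vb}
[v^{\rm b}]^*_{N_y}+\|\cP v^{\rm b}\|_{H^1(N_y)}+\|\cP v\|_{Q_y\setminus U}\le\sX_y[v]^*_{N_y}.
\end{equation}
We have
\[
J_*(\cW_*\bar u,v)=J_*(\cW_*\bar u,v^{\rm b})+J^{U'}(\cW_*\bar u-\cW\bar u,v^{\rm i})+J(\cW\bar u,v^{\rm i}).
\]
The first two integrands vanish on $Q_y$ unless $N_y$ meets $\partial U$. By \eqref{eq:W1}, \eqref{eq:W*} and \eqref{eq:vb}, these two terms are bounded by
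\[
\cI_\partial=\sum_{y:\,N_y\cap\partial U\ne\emptyset}\sY_y\|\nabla\bar u\|_{N_y}[v]^*_{N_y}.
\]
Let $\cI_*$ be $\cI(\bar u,v)$ with $[v]^*$ in place of $[v]$. By Lemma \ref{lem:residual} and \eqref{eq:vb}, the third term is within $\cI_*$ of $\int f\cdot\cP v^{\rm i}$, which in turn is within $\cI_*$ of $\int_Uf\cdot\cP v$. Thus $|\mathcal R(v)|\le\cI_*+\cI_\partial$.

\emph{Step 2: Three sums.} For normalized $\bar u$ we claim that
\begin{gather}
\sum_y|N_y|^{-1}\big(\|\nabla^2\bar u\|_{N_y}+L^{-1}\|\nabla\bar u\|_{N_y}\big)^2\le CL^{d-2},\label{eq:n1}\\
\sum_y\sY_y\|\nabla\bar u\|^2_{N_y}\le\cC L^d,\qquad
\sum_{y:\,N_y\cap\partial U\ne\emptyset}\sY_y\|\nabla\bar u\|_{N_y}^2\le\cC L^{d-1}.\label{eq:n2}
\end{gather}
The first bound follows from \eqref{eq:overlap}. Extend $\sY$ to be constant on unit cubes. The sums in \eqref{eq:n2} are at most $\int_{B_{CL}}m\,\sY|\nabla\bar u|^2$, with $m=1$ and with $m=(1+\dist(\cdot,\partial U))^{-2}$, respectively. By H\"older's inequality,
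\[
\int_{B_{CL}}m\,\sY|\nabla\bar u|^2\le\Big(\int_{B_{CL}}m\,\sY^d\Big)^{\frac1d}\Big(\int m|\nabla\bar u|^{\frac{2d}{d-1}}\Big)^{\frac{d-1}d}.
\]
By the Sobolev inequality, $|\nabla\bar u|^{2d/(d-1)}(L\,\cdot)$ is bounded in $W^{1,1}$. So its integral over the $t$-neighborhood of $\partial\Omega$ is at most $Ct$. It follows that $\int m|\nabla\bar u|^{2d/(d-1)}$ and $\int_{B_{CL}}m$ are both at most $CL^d$ for the first weight, and at most $CL^{d-1}$ for the second. A weighted average of $\sY^d$ over $B_{CL}$ is a variable $\cC$, and \eqref{eq:n2} follows.

\emph{Step 3: Conclusion.} By Korn's inequality in $\R^d$, \eqref{eq:P} and \eqref{eq:max}, $\|\nabla\cP v\|\le\cC L^{1/8}[v]^*$. The Cauchy--Schwarz inequality, with \eqref{eq:overlap}, \eqref{eq:max} and Step 2, gives
\[
\cI_*\le\cC L^{1/4}L^{d/2-1}[v]^*,\qquad\cI_\partial\le\cC L^{(d-1)/2}[v]^* .
\]
This proves (i). In (ii) we have
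\[
[v]^*_{N_y}+\|\nabla\cP v\|_{N_y}\le\sY_y\|\nabla\bar v\|_{N_y}.
\]
This is \eqref{eq:W*} if $N_y\subset U$, and otherwise we use \eqref{eq:P0} as well. Now apply the Cauchy--Schwarz inequality with all weights placed on $\bar v$. Step 2 gives $\cI_*\le\cC L^{d/2-1}L^{d/2}$ and $\cI_\partial\le\cC L^{d-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}
Let $\eps_0=1/\ell$ and $\|g\|_{H^2(\Omega)}\le1$. By Theorem \ref{thm:corr}, the $H^2$ estimate for the effective Dirichlet problem holds with a universal constant. So $Lu^0(\cdot/L)$ has a normalized extension $\bar u$, and $f=0$ in $U$. Put $u=Lu^\eps(\cdot/L)$, extended by $\bar u$ outside $U$, and let
\[
w=\cW_*\bar u,\qquad h=u-w\in H_0^1(U).
\]
For $v\in H_0^1(U)$ we have $J_*(h,v)=-J_*(w,v)$. Lemma \ref{lem:boundary}(i) with $v=h$ gives
\begin{equation}\label{eq:h}
[h]^*\le\cC L^{(d-1)/2}.
\end{equation}

Let $f'\in L^2(U)$ have norm $L^{d/2-1}$. The solution in $H_0^1(U)$ of $-\dv(\Ab\bD\bar v)=f'$ has a normalized extension $\bar v$. Put $v=\mathbf 1_U\cW_*\bar v$. By Lemma \ref{lem:boundary}(i) for $\bar v$, and by \eqref{eq:h},
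\[
\Big|\int_Uf'\cdot\cP h-J_*(v,h)\Big|\le\cC L^{d-1}.
\]
By part (ii) of the same lemma, $|J_*(v,h)|=|J_*(w,v)|\le\cC L^{d-1}$. Since $\cC$ does not depend on $f'$, we conclude that $\|\cP h\|_U\le\cC L^{d/2}$. Now
\[
\|u-\bar u\|_{U\cap\cB}\le\|\cP h\|_U+\|h-\cP h\|_{\cB}+\|w-\cP w\|_{\cB}+\|\cP w-\bar u\| .
\]
The second term is at most $\cC L^{d/2}$ by \eqref{eq:P}, \eqref{eq:max} and \eqref{eq:h}. So are the last two, by \eqref{eq:P}, \eqref{eq:W*} and \eqref{eq:n2}. In the original variables this reads $\|u^\eps-u^0\|_{L^2(\Omega\cap\eps\cB)}\le\cC/L$, with $\cC$ independent of $g$. This is \eqref{eq:rate}. If $\At\ge c$, Lemma \ref{lem:P} allows us to replace $\cB$ by $\R^d$. \qed

\subsection{Proof of Theorem \ref{thm:lip}}
We first show that there is a universal dyadic $\theta\le1/64$ with the following property. For each dyadic $R$, outside an event of probability at most $C_qR^{-q}$ for all $q$, every solution $u$ in $B_R$ admits $M$ with
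\begin{equation}\label{eq:onestep}
|M|^2\le C\cE(u,R),\qquad\cE(u-u_M,\theta R)\le\theta\,\cE(u,R).
\end{equation}

Take $L=R$, and assume $\theta R\ge R_1$ and $\cE(u,R)=1$. By \eqref{eq:R0}, only the values of $u$ in $B_R$ enter below. Subtract a rigid motion so that $\cP u$ is orthogonal to $\bR$ in $L^2(B_{R/2})$, and put $V=R^{-1}(\cP u)(R\,\cdot)$. By Korn's inequality, Proposition \ref{prop:cacc}(i), \eqref{eq:P} and \eqref{eq:R0},
\[
\|V\|_{W^{1,p}(B_{1/2})}\le C,\qquad\|\nabla V\|_{B_{1/2}}\le CR^{1/4}.
\]
Let $\xi\in C_c^\infty(B_{1/4})$ and $\bar u=R\xi(\cdot/R)$. Then $J(\cW\bar u,u)=0$, so Lemma \ref{lem:residual}, \eqref{eq:overlap} and \eqref{eq:max} give
\[
\Big|\int\Ab\bD\xi:\bD V\Big|\le\cC R^{-1/2}\|\xi\|_{H^2}.
\]
Suppose that $\cC R^{-1/2}$ is smaller than a suitable number depending on $\theta$. Then there is an affine map $a_0$ such that
\[
|\nabla a_0|\le C_1,\qquad\Big(\fint_{B_{4\theta}}|V-a_0|^s\Big)^{1/s}\le C_1\theta^2,
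\]
with $C_1$ universal and independent of $\theta$. Indeed, a sequence of counterexamples would have a subsequence converging in $L^s$ to a solution in $B_{1/4}$ of a constant coefficient system with the ellipticity bounds of Theorem \ref{thm:corr}. The first order Taylor polynomial of the limit would give a contradiction.

Let $a=Ra_0(\cdot/R)$ and $M=\bD a$. By Proposition \ref{prop:growth}(i) and \eqref{eq:max}, $|\cP a^\sharp-a|\le\cC R^{1/8}$ in $B_R$. Suppose that this is at most $\theta^2R$. Proposition \ref{prop:cacc}(ii) for $u-a^\sharp$, together with \eqref{eq:energy}, gives
\[
\cE(u-u_M,\theta R)\le C\theta^2+C\theta^{-d-1}R^{-1}.
\]
Fix $\theta$ with $C\theta\le1/2$. Then \eqref{eq:onestep} holds for large $R$, and our three suppositions on $R_1$ and $\cC$ fail with probability at most $C_qR^{-q}$.

Let $R_*$ be the smallest dyadic number, not less than $R_1$, such that \eqref{eq:onestep} holds at all dyadic $R\ge R_*$. Its moments are universally bounded. It suffices to prove the theorem for dyadic $R$. Starting from $M_0=0$, iteration gives matrices $M_j$, for all $j$ with $\theta^jR\ge R_*$, such that
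\[
\cE(u-u_{M_j},\theta^jR)\le\theta^j\cE(u,R),\qquad|M_j|\le C\sum_{i<j}\theta^{i/2}\cE(u,R)^{1/2}.
\]
Take the largest $j$ with $\theta^jR\ge r$. The first inequality is the second estimate of the theorem. Together with the bound on $M_j$ and \eqref{eq:energy}, it gives the first estimate. \qed

\subsection{Proof of Corollary \ref{cor:diagram}}
In each case $\bA$ is monotone in $\kappa$, and hence so is $\Ab$. By Theorem \ref{thm:corr}, $\Ab$ has a positive definite limit, and $\|u^0-u^0_{\lim}\|_{H^1(\Omega)}\le C|\Ab-\Ab_{\lim}|$.

Fix $\eps$ and $\omega$. The minimal energy of the rescaled problem is monotone in $\kappa$. It is also bounded, as one sees from \eqref{eq:T} and the competitor $\theta_U\cT\bar g+(1-\theta_U)\bar g$, where $\bar g$ extends the rescaled data. Let $h\in H_0^1(U)$ be the difference of the minimizers for two values of $\kappa$. Its energy for the smaller tensor is at most the difference of the two minimal energies. By \eqref{eq:P} and Korn's inequality for $\cP h$, we have $\|h\|_\cB\le C(\omega,\eps)[h]^*$, uniformly in $\kappa$. So the minimizers form a Cauchy family in $L^2(U\cap\cB)$. The two estimates now follow from \eqref{eq:rate}, Fatou's lemma and the triangle inequality. \qed

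\begin{remark}
In Cases 1 and 3 the same argument gives convergence in $H^1(\Omega)$. The limit minimizes the energy under the constraint $\dv u=0$, respectively $\bD u=0$, in the inclusions. These are the Lam\'e--Stokes and rigid models of \cite{FJ1}. In Case 2, the $u^\eps$ form a minimizing family for the energy of the perforated body.
\end{remark}

\subsection{Proof of Corollary \ref{cor:boolean}}
Take for $\omega_z$ the Poisson points in $Q_z$, shifted to $Q_0$. Part (i) follows from Lemma \ref{lem:perc}(i) and a union bound.

For (ii), the spheres are almost surely in general position. Near a boundary point, $\Xi$ is then the set where at least one of several smooth functions with independent gradients is negative. This is the region above a Lipschitz graph. The two connectivity properties in (A2) follow from Lemma \ref{lem:perc}(ii), applied to $Q(0,\ell/2)$ and to $Q(0,6\ell)$.

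For (iii), let $\bA_k$ be the tensor field and $u_k$ the corresponding solution $u_M$. Suppose that the increasing quantity $M:\Ab_kM$ is bounded. Then $\nabla u_k$ is bounded in $L^2(\bP;L^2(Q_0))$, and $\bD u_k\to0$ on $\Xi$. By Mazur's lemma, a sequence of convex combinations converges, in this space and almost surely in $L^2_{\rm loc}$, to a stationary gradient $\nabla u$ of mean $M$ with $\bD u=0$ in $\Xi$. By Lemma \ref{lem:perc}(iii), any given disc lies in the interior $G$ of a Jordan curve contained in $\Xi$. Near this curve $u$ equals a rigid motion $r$. The test function $\mathbf 1_G(u-r)$ has no strain in $\Xi$, so $\int_G\bD u_k:\bA_0\bD u=0$ for all $k$. Hence $\bD u=0$ in $G$. As the disc was arbitrary, $M=0$.

Next, $\Ab_k\le k\bA_0$. So the stresses $k^{-1}\bA_k\bD u_k$ are bounded in $L^2(\bP;L^2(Q_0))$ and tend to zero outside $\Xi$. Any weak limit $\sigma$ is stationary, divergence free and supported in $\overline\Xi$. Each component of $\overline\Xi$ is bounded and lies at positive distance from the others. Testing with a field that is affine on one component and zero on the others shows that $\sigma$ has integral zero over each component. The part of $\sigma$ carried by components of diameter at most $n$ therefore has mean zero. Letting $n\to\infty$, we see that $\sigma$ has mean zero. Thus $k^{-1}\Ab_kM\to0$. \qed

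\appendix
\section{Results quoted from the literature}

\subsection{Korn's inequalities}
Let $1<p<\infty$, let $E$ be a bounded Lipschitz domain, and let $r$ be the $L^2(E)$ projection of $u$ onto $\bR$. Then $\|u-r\|_{W^{1,p}(E)}\le C\|\bD u\|_{L^p(E)}$; see \cite{DM}. For compactly supported $u$, $\|\nabla u\|^2\le2\|\bD u\|^2$. The first inequality on large annuli shows that compactly supported fields are dense in $\cH/\bR$.

\subsection{A moment inequality}
\begin{lemma}[{\cite[Theorem 2]{BBLM}}]\label{lem:BBLM}
For integrable $F=F(\omega)$ and $2\le q<\infty$,
\[
\nq{F-\E F}q\le C\sqrt q\,\nq{\Big(\sum_z|F(\omega^z)-F(\omega)|^2\Big)^{1/2}}q .
\]
\end{lemma}
The reference treats finitely many variables. The general case follows by conditioning on finitely many, Jensen's inequality and martingale convergence.

\subsection{Correctors at fixed contrast}
No uniformity in $\At$ is asserted in the next lemma.

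\begin{lemma}\label{lem:fixed}
Fix $\At$. There is a unique stationary, square integrable gradient $\nabla\phi_M$ of mean zero such that $u_M=Mx+\phi_M$ is a solution. It has the following properties.
\begin{enumerate}
\item[{\upshape(i)}] $M:\Ab M=\E[u_M]^2_{Q_0}$. For every stationary $\xi\in L^2(\bP;H^1(Q_0))$ and symmetric $M'$,
\[
M:\Ab M\le\E[Mx+\xi]_{Q_0}^2,\qquad\E J^{Q_0}(u_M,M'x+\xi)=M':\Ab M .
\]
\item[{\upshape(ii)}] Almost surely, $u_M(\omega^z)-u_M(\omega)\in\cH$.
\item[{\upshape(iii)}] All moments of $[u_M]_{Q_0}$ are finite.
\end{enumerate}
\end{lemma}

Adding a small multiple of the null Lagrangian $(\dv u)^2-\tr((\nabla u)^2)$ to the energy leaves the equation unchanged, and turns it into a symmetric, uniformly elliptic system. Existence, uniqueness and (i) are then classical \cite{JKO}. So is the convergence in $L^2(\bP;L^2(Q_0))$, as $T\to\infty$, of the gradients of the stationary solutions of $T^{-1}\phi_T=\dv(\bA(M+\bD\phi_T))$. The energy estimate gives
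\[
\|\nabla\phi_T(\omega^z)-\nabla\phi_T(\omega)\|\le C(\At)\|M+\bD\phi_T(\omega)\|_{Q(z,2)},
\]
and (ii) follows by Fatou's lemma.

Part (iii) belongs to the uniformly elliptic theory. See \cite[Theorem 1]{AKM}, which is written in scalar notation with the extension to systems noted, and \cite{GNO} for systems. It can also be recovered from Section \ref{sec:corr}. Repeat the $\omega_z$ of a box of side $N$ periodically. The periodic corrector has energy at most $C(\At)N^d$ per period, so its moments are finite. The proofs of Proposition \ref{prop:fluct} and Theorem \ref{thm:corr} then run on the torus for the uniformly elliptic system, with $\nabla$ in place of $\bD\cP$, the classical Caccioppoli inequality, and \eqref{eq:step} iterated from $R\simeq N$. They bound the moments in terms of $\At$, uniformly in $N$. By uniqueness, any limit in law of the periodic gradients is $\nabla\phi_M$.

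\subsection{The Boolean model}
\begin{lemma}\label{lem:perc}
\begin{enumerate}
\item[{\upshape(i)}] If $\rho<\rho_c$, the probability that $\overline\Xi$ connects $B_1$ to $\partial B_R$ decays exponentially in $R$ \cite{MR,Pe}.
\item[{\upshape(ii)}] Let $\rho>\rho_c$, and consider the union of the balls centered in a cube of side $R$. With probability tending to one as $R\to\infty$, one of its components crosses the cube and all the others have diameter at most $\sqrt R$ \cite{PP}, \cite[Chapter 10]{Pe}.
\item[{\upshape(iii)}] If $d=2$ and $\rho=\rho_c$, then almost surely all components of $\overline\Xi$ and of its complement are bounded \cite{Al}, \cite[Chapter 4]{MR}. By planar duality, every disc is surrounded by a Jordan curve in $\Xi$.
\end{enumerate}
\end{lemma}

\end{document}
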